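\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\bigO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sd}{\mathsf d}
\newcommand{\Creg}{C_{\rm reg}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the asymptotics of Hankel determinants\\ at singular edge points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Du and Lu found the large-$n$ asymptotics, including the constant term, of Hankel determinants for even potentials whose equilibrium density vanishes to order $2k+\frac12$ at the edges. We give a shorter proof of their theorem. One steepest descent analysis, with the error measured in a weighted $L^2$ norm, covers both the Airy and the Painlev\'e regime, and dominated convergence joins the two. No overlap region is needed, and no large-parameter asymptotics of the Painlev\'e I hierarchy are used. The argument also gives an expansion that is uniform throughout the transition to the one-cut regular case.
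\end{abstract}

\section{Introduction and main results}

\subsection{Unitary random matrix ensembles}

Let $W$ be real analytic on $\R$, with
\begin{equation}\label{growth}
 W(x)/\log(1+x^2)\to+\infty\qquad\text{as } x\to\pm\infty .
\end{equation}
Apart from a factor depending only on $n$, the total mass of the measure $e^{-n\tr W(M)}dM$ on $n\times n$ Hermitian matrices is the Hankel determinant
\[
 D_n(W)=\det\Big(\int_\R x^{j+l}e^{-nW(x)}\,dx\Big)_{j,l=0}^{n-1}.
\]
The equilibrium measure $\mu_W$ is the probability measure minimizing
\[
 I_W(\mu)=\iint\log|x-u|^{-1}d\mu(x)\,d\mu(u)+\int W\,d\mu .
\]
It has compact support, and it is determined by the existence of a constant $\ell$ such that
\begin{equation}\label{EL}
 2\int\log|x-u|\,d\mu_W(u)-W(x)\le\ell\quad\text{on }\R,\qquad\text{with equality on the support;}
\end{equation}
see \cite{SaTo}. An even $W$ is \emph{one-cut regular} if $\mu_W$ has density $\frac1{2\pi}H(x)\sqrt{b^2-x^2}$ on an interval $[-b,b]$, with $H$ analytic and positive there, and \eqref{EL} is strict for $|x|>b$. Our subject is the case of singular edges, where $H$ has zeros of order $2k\ge2$ at $\pm b$.

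\subsection{Asymptotics of Hankel determinants}

The regular case has been understood for some time \cite{EML,BI}. For a fixed even one-cut regular $W$, \cite[Proposition 5.5]{BWW} or \cite[Theorem 1.1]{Charlier}, rescaled to $[-b,b]$, states that
\begin{equation}\label{regular}
 \log D_n(W)=-n^2I_W(\mu_W)+n\log(2\pi)-\frac{\log n}{12}+\zeta'(-1)-\frac1{12}\log\frac{b^2H(b)}4+o(1),
\end{equation}
where $\zeta'(-1)$ refers to the Riemann zeta function. For $W=x^2$ the minimal energy is $\frac34+\frac12\log2$.

Bleher and Its \cite{BI} treated a quartic potential with an interior singular point, by integrating along a deformation through a regular range and a critical range. For a cubic model with a Painlev\'e I edge, see Bleher and Dea\~no \cite{BD}. At a singular edge with $k=1$, Claeys and Vanlessen \cite{CV} obtained the limiting kernel and the recurrence coefficients. The expansion of $D_n$ at singular edges is due to Dai, Du and Lu \cite{DDL}, for all $k$. Its constant term contains a regularized integral of a Painlev\'e Hamiltonian. The purpose of this paper is to prove that expansion more simply.

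\subsection{The model problem for the $P_{\rm I}^{2k}$ equation}\label{sec:model}

We need the following Riemann--Hilbert (RH) problem for $j=k$ and for $j=0$. Let $\sigma_2=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and, with principal branches,
\[
 \theta_j(\zeta;s)=\frac4{4j+3}\zeta^{\frac{4j+3}2}+s\zeta^{\frac12},\qquad
 M=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-\frac{\pi i}4\sigma_3}.
\]

\subsubsection*{RH problem for $\Psi_j$}
\begin{itemize}
\item[(a)] $\Psi_j(\zeta;s)$ is bounded near $\zeta=0$ and analytic off the four rays $\arg\zeta=0,\ \pi,\ \pm\frac{4j+2}{4j+3}\pi$, which are oriented from left to right.
\item[(b)] $\Psi_{j,-}^{-1}\Psi_{j,+}$ equals $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\R_+$, $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\R_-$, and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ on the two slanted rays.
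\item[(c)] $\Psi_j=\zeta^{-\sigma_3/4}M\,(I+\mathcal E_j(\zeta;s))\,e^{-\theta_j\sigma_3}$, where, as $\zeta\to\infty$,
\begin{equation}\label{Ek}
 \mathcal E_j(\zeta;s)=-h(s)\,\zeta^{-1/2}\sigma_3+\bigO(\zeta^{-1})
\end{equation}
for some $h(s)$ independent of $\zeta$.
\end{itemize}

For $j=k\ge1$, Claeys \cite[Section 2.1]{Claeys} proved that every compact real interval has a complex neighborhood on which the problem is uniquely solvable, $\Psi_k$ and $h$ are analytic in $s$, and \eqref{Ek} holds uniformly. From now on $h$ denotes the coefficient for $j=k$. It is the Hamiltonian of the real pole-free solution $q=-h'$ of the $P_{\rm I}^{2k}$ equation with all higher times zero. Our sign is that of \cite{DDL}, where this function is written $h(s,0)$.

For $j=0$ and $s=0$ the solution is the usual Airy parametrix \cite{Deift}, and for a constant matrix $M_1$,
\begin{equation}\label{E0}
 \mathcal E_0(\zeta;0)=M_1\,\theta_0^{-1}+\bigO(\theta_0^{-2}).
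\end{equation}

In both cases $\det\Psi_j=1$, and the restriction of $\Psi_j$ to each sector extends to an entire function. We may therefore move the slanted rays to any curves in closed subsectors of $\frac{4j+1}{4j+3}\pi<|\arg\zeta|<\pi$. Since $e^{2\theta_j}$ is exponentially small there, \eqref{Ek} and \eqref{E0} are unaffected.

\subsection{Statement of results}

\begin{assumptions}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] $V$ is even, real analytic, and satisfies \eqref{growth}.
\item[(ii)] For some integer $k\ge1$, $\mu_V$ has density $\rho(x)=\psi(x)(A^2-x^2)^{2k+\frac12}$ on $[-A,A]$, with $\psi$ analytic and positive on this interval. The inequality \eqref{EL} is strict for $|x|>A$.
\item[(iii)] $A^2\ne2$.
\end{itemize}
\end{assumptions}

For $0\le t\le1$ we write
\[
 Q(x)=V(x)-x^2,\qquad V_t=V-tQ,\qquad \mu_t=\mu_{V_t},\qquad E(t)=I_{V_t}(\mu_t),
\]
and we abbreviate $p=2k+1$ and $\beta=\frac{4k+2}{4k+3}$. The expansion involves the constants
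\begin{gather*}
 \alpha_k=\frac{2\Gamma(2k+\frac32)}{\Gamma(2k+2)\Gamma(\frac32)},\qquad
 C_A=\Big(\frac\pi2(2A)^{\frac{4k+1}2}\psi(A)\Big)^{\frac2{4k+3}},\qquad
 c_1=\frac{A^2-2}{\sqrt{2AC_A}},\\
 Q_0=\int_{-A}^AQ\rho\,dx,\qquad
 Q_1=\int_{-A}^AQ(x)\Big(\frac{\sqrt{A^2-x^2}}\pi-\rho(x)+\frac{2-A^2}{2\pi\sqrt{A^2-x^2}}\Big)dx,\\
 \Creg=\frac1{24}\log\Big\{\frac{A^4}{16}\Big[2\pi\psi(A)\frac{(4k+1)!!}{(2k)!}\Big]^{\frac2p}\big[p\,|2-A^2|\big]^{\frac{4k}p}\Big\},
\end{gather*}
where $c_1$ is the $f_1(A)$ of \cite{DDL}, and the functions
\[
 h_0(y)=\frac p{2(p+1)}\alpha_k^{-\frac1p}|y|^{1+\frac1p},\qquad
 \widehat h(y)=h(y)-h_0(y)-\frac{ky}{12p\,(y^2+1)} .
\]

\begin{theorem}[Dai, Du and Lu \cite{DDL}]\label{main}
Let Assumptions \ref{ass} hold, let $B>0$, and put $t=sn^{-\beta}$. As $n\to\infty$, uniformly for $s\in[0,B]$,
\[
 \log D_n(V_t)=B_1n^2+B_2n^{\frac{4k+4}{4k+3}}+B_3n+B_4n^{\frac2{4k+3}}+B_5\log n+B_6+o(1),
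\]
where $B_2=Q_0s$, $B_3=\log(2\pi)$, $B_4=\frac12Q_1s^2$, $B_5=-\frac1{4(4k+3)}$, and
\begin{align*}
 B_1&=-\frac12\log2-\frac34-\int_0^1\!\!\int Q\,d\mu_u\,du,\\
 B_6&=-\frac{p^2}{(2p+1)(p+1)}\alpha_k^{-\frac1p}c_1|c_1|^{1+\frac1p}s^{2+\frac1p}+\zeta'(-1)\\
 &\qquad+\frac k{12p}\log\frac{c_1^2}{1+c_1^2s^2}-\Creg+2c_1\int_s^\infty\widehat h(c_1y)\,dy .
\end{align*}
\end{theorem}

In \cite{DDL} it is also assumed that $V_t$ is one-cut regular for all $t\in(0,1]$. We do not need this. We obtain Theorem \ref{main} from the next statement, which proves the transition to the regular case that \cite{DDL} derives formally.

\begin{theorem}\label{uniform}
Let Assumptions \ref{ass} hold. There is $t_0>0$ such that $V_t$ is one-cut regular for $0<t\le t_0$, say with density $\frac1{2\pi}H_t(x)\sqrt{b_t^2-x^2}$, and
\[
 \Creg(t):=\frac1{12}\log\frac{b_t^2H_t(b_t)}{4\,t^{2k/p}}
\]
extends continuously to $t=0$ with value $\Creg$. As $n\to\infty$, uniformly for $t=sn^{-\beta}\in[0,t_0]$,
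\begin{multline}\label{eq:uniform}
 \log D_n(V_t)=-n^2E(t)+n\log(2\pi)-\frac{\log n}{4(4k+3)}+\zeta'(-1)-\Creg(t)\\
 +\frac k{12p}\log\frac{c_1^2}{1+c_1^2s^2}+2c_1\int_s^\infty\widehat h(c_1y)\,dy+o(1).
\end{multline}
The integral converges absolutely.
\end{theorem}

\begin{remark}
Like \cite{DDL}, we integrate $\partial_t\log D_n(V_t)$. Three changes shorten the proof.
\begin{itemize}
\item[(i)] In \cite{DDL} the integral is cut at $t=n^{-a}$, where $s$ is a positive power of $n$. This calls for an expansion of $\Psi_k$ uniform in large $s$, for the asymptotics of $h$ from \cite{DLXYZ}, and for the cancellation of several divergent terms at the cut. We remove the exact energy first and apply dominated convergence. Then $\Psi_k$ is needed only for bounded $s$.
\item[(ii)] Near the critical range the Airy discs shrink, and the jump of the error matrix is not small. In \cite{DDL} this is handled with two conjugated error problems and coupled estimates. We take the global parametrix as a weight in the $L^2$ norm. The usual argument then works unchanged, in both regimes (Proposition \ref{prop:key}).
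\item[(iii]) The endpoint expansions of \cite[Appendix A]{DDL} are replaced by consequences of the single identity \eqref{dHX}. The Airy correction is not computed, since \eqref{regular} identifies it.
\end{itemize}
\end{remark}

\begin{remark}
No result of \cite{DDL} is used. Besides textbook facts, we quote only \eqref{regular}, for fixed regular potentials, and the facts in Section \ref{sec:model}. Several ideas are borrowed. Signed measures with fixed support and the form of the Painlev\'e parametrix come from \cite{CV}, and were used for general $k$ in \cite{DDL}, as were discs of radius proportional to $t^{1/p}$. The differential identity is a version of the one in \cite{BWW,Charlier}. The function $m_t$ and the Abel formula \eqref{abel} are classical in the planar theory of matrix models \cite{BIZ}; see \cite{AMM} for their relation to critical edges. The weighted inequality in the appendix is of a standard type, and we prove it by the method of Stein \cite{Stein}.
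\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:eq} deals with equilibrium measures and Section \ref{sec:RH} with the steepest descent analysis. Both theorems are proved in Section \ref{sec:proof}. The appendix contains the weighted bound for the Cauchy operator. The letters $c,C$ denote positive constants independent of $n$ and $t$, and $|\cdot|$ is the Frobenius norm on matrices. Throughout,
\[
 \delta=t^{1/p},
\]
and $p$-th roots of real numbers are real.

\section{Equilibrium measures}\label{sec:eq}

Fix $L>A$ such that $\psi$ is analytic and positive on $[-L,L]$. Let $\Omega$ be a positively oriented ellipse with foci $\pm L$, on and inside which $V$ is analytic. For $0<y=b^2<L^2$, let $X(z)=(z^2-y)^{1/2}$, with cut $[-b,b]$ and $X(z)\sim z$ at infinity. For $z$ inside $\Omega$ put
\[
 m_t(y)=\frac1{4\pi i}\oint_\Omega\frac{\xi V_t'(\xi)}{X(\xi)}\,d\xi,\qquad
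 H_{t,y}(z)=\frac1{2\pi i}\oint_\Omega\frac{\xi V_t'(\xi)}{X(\xi)}\frac{d\xi}{\xi^2-z^2}.
\]
Since $m_1(y)=y/2$, we have $m_t=m_0-t\kappa$ with $\kappa(y)=m_0(y)-y/2$. From $(z/X)'=-y/X^3$ and an integration by parts,
\begin{equation}\label{QX3}
 \frac1{2\pi i}\oint_\Omega\frac{Q(z)}{X(z)^3}\,dz=\frac{2\kappa(y)}y .
\end{equation}
Define a signed measure on $[-b,b]$ by
\begin{equation}\label{nu}
 d\nu_{t,y}(x)=\Big(\frac1{2\pi}H_{t,y}(x)\sqrt{y-x^2}+\frac{1-m_t(y)}{\pi\sqrt{y-x^2}}\Big)dx .
\end{equation}

\begin{lemma}\label{lem:nu}
The measure $\nu_{t,y}$ has mass one, $2\int\log|x-u|\,d\nu_{t,y}(u)-V_t(x)$ equals a constant $\ell_{t,y}$ on $[-b,b]$, and $\nu_{0,A^2}=\mu_0$. Moreover,
\begin{gather}
 \partial_y\int Q\,d\nu_{t,y}=\frac{(1-m_t(y))\,\kappa(y)}y,\label{dQ}\\
 H_{t,y}(z)=4\int_0^1m_t'\big((1-v^2)z^2+v^2y\big)\,dv\qquad\text{for $(z,y)$ near $(A,A^2)$}.\label{abel}
\end{gather}
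\end{lemma}

\begin{proof}
Let
\begin{equation}\label{G}
 G=\tfrac12\big(V_t'-H_{t,y}X\big)+\big(1-m_t(y)\big)/X .
\end{equation}
Shrink the contour in $H_{t,y}(z)$ across $\xi=\pm z$. The two residues add up to $V_t'(z)/X(z)$, so the first term of $G$ is analytic in $\CC\setminus[-b,b]$ and equals $m_t(y)/z+\bigO(z^{-3})$ at infinity. Hence $G=1/z+\bigO(z^{-3})$. On $(-b,b)$ we have $G_\pm=\frac12V_t'\mp\pi i\,d\nu_{t,y}/dx$. Therefore $G(z)=\int(z-u)^{-1}d\nu_{t,y}(u)$, and the first two claims follow. For $(t,y)=(0,A^2)$, the function $X(z)\big(G(z)-\int(z-u)^{-1}d\mu_0(u)\big)$ is entire by \eqref{EL} and vanishes at infinity. This gives the third claim.

Next, $\partial_y\big[X(z)/X(\xi)\big]=(z^2-\xi^2)/\big(2X(z)X(\xi)^3\big)$, and so
\begin{equation}\label{dHX}
 \partial_y\big(H_{t,y}X\big)=-2m_t'(y)/X .
\end{equation}
Thus $\partial_yG=(1-m_t)/(2X^3)$, and \eqref{QX3} gives \eqref{dQ}. For real $z\in(b,L)$, integrating \eqref{dHX} from $y$ to $z^2$ gives $H_{t,y}(z)X(z)=2\int_y^{z^2}m_t'(u)(z^2-u)^{-1/2}du$. The substitution $u=(1-v^2)z^2+v^2y$ and analytic continuation in $z$ yield \eqref{abel}.
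\end{proof}

Comparing \eqref{nu} with $\rho$, we see that $m_0(A^2)=1$ and $H_{0,A^2}(z)=2\pi\psi(z)(z^2-A^2)^{2k}$. Now expand both sides of \eqref{abel}, at $(t,y)=(0,A^2)$, in powers of $z^2-A^2$. Since $p\int_0^1(1-v^2)^{2k}dv=2/\alpha_k$, we obtain
\begin{equation}\label{m0}
 m_0(y)=1+\gamma\,(y-A^2)^p\big(1+\bigO(y-A^2)\big),\qquad \gamma=\tfrac\pi4\alpha_k\psi(A)>0 .
\end{equation}
Put $\kappa_0=\kappa(A^2)=1-A^2/2\neq0$. The equation $m_t(y)=1$ says that $t=(m_0(y)-1)/\kappa(y)$. Taking $p$-th roots and inverting, we find a solution which is analytic in $\delta$ near $0$:
\begin{equation}\label{yt}
 y_t=b_t^2=A^2+(\kappa_0/\gamma)^{1/p}\,\delta+\bigO(\delta^2).
\end{equation}
Write $H_t=H_{t,y_t}$; the next lemma shows that this notation agrees with Theorem \ref{uniform}. By \eqref{abel}, $H_t(b_t)/4=m_t'(y_t)=(1-t)m_0'(y_t)+t/2$. Hence $\Creg(t)$ is analytic in $\delta$ near $0$, and
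\begin{equation}\label{C0}
 \Creg(0)=\tfrac1{12}\log\big(A^2p\,\gamma^{1/p}|\kappa_0|^{2k/p}\big)=\Creg,
\end{equation}
because $2\pi\psi(A)(4k+1)!!/(2k)!=2^{p+1}p\gamma$.

To $\nu_{t,y}$ we attach the functions
\[
 g(z)=\int\log(z-u)\,d\nu_{t,y}(u),\qquad \phi_{t,y}=\tfrac12(V_t+\ell_{t,y})-g .
\]
The function $e^{2\phi_{t,y}}$ is even and single-valued off $[-b,b]$. By \eqref{G}, inside $\Omega$,
\begin{equation}\label{phi}
 \phi_{t,y}(z)=\int_b^z\Big(\frac12H_{t,y}X-\frac{1-m_t(y)}X\Big)d\xi .
\end{equation}
Let $\varphi_t=\phi_{t,y_t}$ and $\sd(z)=\min(|z-b|,|z+b|)$. By the \emph{lens} we mean the rhombus with vertices $\pm b$ and $\pm ib\tan\eta$, for a small angle $\eta$.

\begin{lemma}\label{lem:phase}
If $t_0>0$ and $\eta>0$ are small enough, the following holds for $0\le t\le t_0$ and $b=b_t$. For $x\in[0,L]$, and for $z$ in a fixed complex neighborhood of $[0,L]$,
\begin{equation}\label{Hbounds}
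 H_t(x)\ge c\,(\delta+|x-b|)^{2k},\qquad |H_t'(z)|\le C(\delta+|z-b|)^{2k-1}.
\end{equation}
Furthermore,
\begin{align}
 -\Re\varphi_t&\ge c\,(\delta+\sd)^{2k}\sd^{3/2}&&\text{on the sides of the lens},\label{lips}\\
 \Re\varphi_t&\ge c\,(\delta+\sd)^{2k}\sd^{3/2}&&\text{for } b\le|x|\le L,\label{near}\\
 \Re\varphi_t&\ge c\log(2+x^2)&&\text{for } |x|\ge L.\label{far}
\end{align}
In particular $\nu_{t,y_t}=\mu_t$, and $V_t$ is one-cut regular for $0<t\le t_0$.
\end{lemma}

\begin{proof}
For $u$ near $A^2$ and $t\le\frac12$, \eqref{m0} gives $|m_t''(u)|\le C|u-A^2|^{2k-1}$, and $m_t'(u)\ge c(u-A^2)^{2k}$ if $u$ is real. The argument $u$ in \eqref{abel} satisfies
\[
 u-A^2=(1-v^2)(z^2-A^2)+v^2(y_t-A^2).
\]
All norms on the span of $1-v^2$ and $v^2$ are equivalent. So the $L^{2k}(0,1)$ and $L^\infty(0,1)$ norms of $u-A^2$ are both comparable to $|z^2-A^2|+|y_t-A^2|$, and hence, by \eqref{yt}, to $\delta+|z-b|$. This proves \eqref{Hbounds} in a fixed neighborhood of $A$. Elsewhere it holds because $H_t\to H_0$ uniformly and $\psi>0$.

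Since $\varphi_t'=\frac12H_tX$, \eqref{near} follows at once. By symmetry it is enough to prove \eqref{lips} in the first quadrant. For $0\le x<b$ and $0<v\le(b-x)\tan\eta$, \eqref{Hbounds} gives
\[
 \partial_v\varphi_t(x+iv)=\tfrac i2(H_tX)(x+iv)=-\tfrac12H_t(x)\sqrt{b^2-x^2}\,\big(1+\bigO(\eta)\big).
\]
Integrating in $v$ and using $\Re\varphi_{t,+}(x)=0$, we get \eqref{lips}.

By \eqref{Hbounds}, $\nu_{t,y_t}$ is a probability measure. For large $|x|$, \eqref{far} then follows from \eqref{growth} and $V_t\ge V/2$. On the remaining compact set it holds at $t=0$ by Assumptions \ref{ass}(ii), and for small $t$ by continuity. Finally, \eqref{near} and \eqref{far} show that $\nu_{t,y_t}$ satisfies \eqref{EL}, strictly for $|x|>b$.
\end{proof}

\begin{lemma}\label{lem:energy}
We have $E(t)=-B_1-\int_0^t\int Q\,d\mu_u\,du$ and $\int Q\,d\nu_{t,A^2}=Q_0+Q_1t$. As $t\to0$,
\begin{equation}\label{Qmu}
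 \int Q\,d\mu_t=Q_0+Q_1t-2c_1h_0(c_1t)+\bigO(t^{1+2/p}).
\end{equation}
\end{lemma}

\begin{proof}
For all $t,t'\in[0,1]$, minimality gives $E(t')\le I_{V_{t'}}(\mu_t)=E(t)-(t'-t)\int Q\,d\mu_t$. Hence $\int Q\,d\mu_t$ is monotone in $t$, and $E(0)-E(t)$ lies between its lower and upper Riemann sums over $[0,t]$. With $E(1)=\frac34+\frac12\log2$ this gives the first claim. The second follows from \eqref{nu}, which is affine in $t$, since $H_{1,y}=2$.

For $y=A^2+v(y_t-A^2)$ with $0\le v\le1$, \eqref{m0} and \eqref{yt} give $1-m_t(y)=\kappa_0t\,(1-v^p+\bigO(\delta))$. Integrating \eqref{dQ} from $A^2$ to $y_t$, we get
\[
 \int Q\,d\mu_t-Q_0-Q_1t=\frac p{p+1}\,\frac{\kappa_0^2}{A^2}\Big(\frac{\kappa_0}\gamma\Big)^{1/p}t^{1+1/p}\big(1+\bigO(\delta)\big).
\]
The definitions of $c_1$, $C_A$ and $\gamma$ give $(-c_1)^{2p+1}=\alpha_k\kappa_0^{2p+1}/(\gamma A^{2p})$. Taking $p$-th roots shows that the main term is $-2c_1h_0(c_1t)$.
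\end{proof}

\section{Riemann--Hilbert problem and steepest descent analysis}\label{sec:RH}

In this section $0\le t\le t_0$, and $b$ is either $A$ or $b_t$. We write $\nu=\nu_{t,b^2}$ and $\phi=\phi_{t,b^2}$. Fix $\eta<\frac\pi{4k+3}$ as in Lemma \ref{lem:phase}, and let $U$ be the disc $|z-b|<r$, where $0<r\le r_0<1$. We take $t_0$, $\eta$ and $r_0$ so small that $\overline U$ lies in the strip $0<\Re z<L$, and that $U$ and the lens lie inside $\Omega$ at a distance bounded below.

\subsection{Truncation and the differential identity}

Let $\widetilde D_n(t)$ be the Hankel determinant of the weight $w=e^{-nV_t}$ restricted to $[-L,L]$. Let $\pi_l$ be the monic orthogonal polynomials for this restricted weight, and $e_l=\pi_l/\|\pi_l\|$ the orthonormal ones.

\begin{lemma}\label{lem:trunc}
Uniformly for $0\le t\le t_0$, $\ \log D_n(V_t)=\log\widetilde D_n(t)+\bigO(e^{-cn})$.
\end{lemma}

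\begin{proof}
We have $D_n/\widetilde D_n=\det(I+\mathcal G)$, where $\mathcal G=(\int_{|x|>L}e_je_lw\,dx)_{j,l<n}$ is positive semidefinite. So $0\le\log(D_n/\widetilde D_n)\le\tr\mathcal G$. Expansion in Legendre polynomials gives $\max_Je_l^2\le n^2|J|^{-1}\int_Je_l^2\,dx$ for any interval $J$ and $l<n$. On subintervals of $[-L,L]$ of length $1/n$, $w$ varies by a bounded factor. Hence $e_l^2w\le Cn^3$ on $[-L,L]$. Apply the maximum principle to $e_le^{-ng}$ outside $[-b_t,b_t]$, with the $g$-function of $\mu_t$. It gives $e_l^2w\le Cn^3e^{-2n\Re\varphi_t}$ for $|x|\ge L$, and \eqref{far} finishes the proof.
\end{proof}

Following \cite{FIK}, let $Y$ be the $2\times2$ matrix with first column $Y_1=(\pi_n,\,-2\pi i\,\pi_{n-1}/\|\pi_{n-1}\|^2)^T$ and second column $\frac1{2\pi i}\int_{-L}^LY_1(x)w(x)\frac{dx}{x-z}$. Then $\det Y=1$, and $Y$ solves the following problem.

\subsubsection*{RH problem for $Y$}
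\begin{itemize}
\item[(a)] $Y$ is analytic in $\CC\setminus[-L,L]$, with at most logarithmic singularities at $\pm L$.
\item[(b)] $Y_+=Y_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $(-L,L)$.
\item[(c)] $Y(z)=(I+\bigO(1/z))z^{n\sigma_3}$ as $z\to\infty$.
\end{itemize}

Let $K_n=w\sum_{l<n}e_l^2$. The function $[Y^{-1}Y']_{11}=Y_{22}Y_{11}'-Y_{12}Y_{21}'$ vanishes at infinity, and by the Christoffel--Darboux formula its jump is $-2\pi iK_n$. So it equals $\int_{-L}^LK_n(x)\frac{dx}{z-x}$. Since $\partial_tw=nQw$, differentiating the determinant gives
\begin{equation}\label{DI}
 \partial_t\log\widetilde D_n(t)=n\int_{-L}^LQK_n\,dx=\frac n{2\pi i}\oint_\Omega[Y^{-1}Y']_{11}(z)\,Q(z)\,dz .
\end{equation}

\subsection{Normalization and opening of the lens: $Y\mapsto S$}

As usual \cite{Deift}, put $T=e^{-n\ell\sigma_3/2}\,Ye^{-n(g-\ell/2)\sigma_3}$ with $\ell=\ell_{t,b^2}$. Let $S=T$ outside the lens, and $S=T\left(\begin{smallmatrix}1&0\\ \mp e^{2n\phi}&1\end{smallmatrix}\right)$ in its upper and lower halves. Then $S(\infty)=I$, and $S$ is bounded near $\pm b$. With all contours oriented from left to right, $S_+=S_-J_S$, where $J_S$ equals
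\[
 \begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(-b,b),\quad
 \begin{pmatrix}1&0\\e^{2n\phi}&1\end{pmatrix}\text{ on the sides of the lens},\quad
 \begin{pmatrix}1&e^{-2n\phi}\\0&1\end{pmatrix}\text{ for }b<|x|<L .
\]

\subsection{Global and local parametrices}

The global parametrix is
\[
 N(z)=M^{-1}a(z)^{-\sigma_3}M=a(z)^{\sigma_2},\qquad a(z)=\Big(\frac{z-b}{z+b}\Big)^{1/4}.
\]
It has the jump of $S$ on $(-b,b)$. Also $N(\infty)=I$, $N(-z)=\sigma_3N(z)\sigma_3$ and $[N^{-1}N']_{11}=0$.

Suppose that $j\in\{0,k\}$, that $f$ and $\hat s$ are analytic on $\overline U$, that $f$ is real on $\R\cap U$, and that
\begin{equation}\label{local}
 f(b)=0,\qquad f'\neq0,\qquad|\arg f'|\le\eta/2,\qquad n\phi(z)=\theta_j\big(f(z);\hat s(z)\big).
\end{equation}
If $j=0$ we take $\hat s=0$. If $j=k$, the values of $\hat s$ must lie in a neighborhood as in Section \ref{sec:model}. The map $f$ is then conformal, and it sends the sides of the lens into $\pi-\frac32\eta\le|\arg\zeta|\le\pi-\frac12\eta$. Move the slanted rays of $\Psi_j$ so that they follow these images, and set
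\[
 P(z)=N(z)M^{-1}f(z)^{\sigma_3/4}\,\Psi_j\big(f(z);\hat s(z)\big)\,e^{n\phi(z)\sigma_3},\qquad z\in U .
\]
On $-U$ set $P(z)=\sigma_3P(-z)\sigma_3$. The factor $NM^{-1}f^{\sigma_3/4}=M^{-1}(f^{1/4}/a)^{\sigma_3}$ is analytic in $U$. Hence $P$ is bounded, has determinant one, and has the jumps of $S$ in both discs.

\subsection{Final transformation: $S\mapsto R$}

Let $R=SP^{-1}$ in $\pm U$ and $R=SN^{-1}$ elsewhere. The jump contour $\Sigma$ of $R$ consists of the two circles, oriented clockwise, and of six segments. These are the parts outside the discs of the four sides of the lens and of $\pm[b,L]$.

\subsubsection*{RH problem for $R$}
\begin{itemize}
\item[(a)] $R$ is analytic in $\CC\setminus\Sigma$, and bounded apart from logarithmic singularities at $\pm L$.
\item[(b)] $R_+=R_-(I+N\Delta N^{-1})$ on $\Sigma$. Here $\Delta=J_S-I$ on the segments, $\Delta=\mathcal E_j(f;\hat s)$ on $\partial U$, and $\Delta(z)=\sigma_3\Delta(-z)\sigma_3$ on $-\partial U$.
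\item[(c)] $R(z)=I+\bigO(1/z)$ as $z\to\infty$.
\end{itemize}

Conjugation by $N$ can enlarge $\Delta$ by a factor $r^{-1/2}$. The next proposition nevertheless requires only that $\Delta$ itself be small. Given a matrix function $\Delta_1$ on $\partial U$, extend it to $-\partial U$ by the symmetry in (b), and by zero to the segments. Put
\begin{equation}\label{J}
\begin{gathered}
 \omega(z)=\frac1{2\pi i}\oint_{\partial U}\big[N(z)^{-1}N(\xi)\Delta_1(\xi)N(\xi)^{-1}N(z)\big]_{11}\frac{d\xi}{(\xi-z)^2},\\
 \mathcal J[\Delta_1]=\frac1{\pi i}\oint_\Omega\omega(z)Q(z)\,dz .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:key}
For each $K>0$ there is $\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and
\begin{equation}\label{hyp}
 |\Delta_1|\le K\epsilon,\qquad|\Delta-\Delta_1|\le K\epsilon^2\,r/\sd\qquad\text{on }\Sigma,
\end{equation}
then
\[
 \partial_t\log\widetilde D_n(t)=n^2\int Q\,d\nu+n\,\mathcal J[\Delta_1]+\bigO\big(n\epsilon^2r^{1/2}\big),
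\]
with an implied constant independent of $n$, $t$, $r$ and $\epsilon$.
\end{proposition}

\begin{proof}
All norms are taken on $\Sigma$. There $\sd\ge r$ and $|N^{\pm1}|\le C\sd^{-1/4}$, and $\int_\Sigma r\,\sd^{-3/2}|dz|\le Cr^{1/2}$. So \eqref{hyp} gives
\begin{equation}\label{norms}
\begin{gathered}
 \|N\Delta\|_2+\|\Delta N^{-1}\|_2\le C\epsilon r^{1/4},\\
 \|N\Delta_1N^{-1}\|_1\le C\epsilon r^{1/2},\qquad\|N(\Delta-\Delta_1)N^{-1}\|_1\le C\epsilon^2r^{1/2}.
\end{gathered}
\end{equation}
Write $\mathcal CF(z)=\frac1{2\pi i}\int_\Sigma F(\xi)\frac{d\xi}{\xi-z}$, and let $Z=(R_--I)N$, which belongs to $L^2(\Sigma)$ by (a). Cauchy's formula gives
\begin{equation}\label{Rint}
 R-I=\mathcal C(R_+-R_-)=\mathcal C\big((N+Z)\Delta N^{-1}\big).
\end{equation}
By Lemma \ref{lem:cauchy}, $\|(\mathcal C_-F)N\|_2\le C_0\|FN\|_2$ with an absolute constant $C_0$. Hence
\[
 \|Z\|_2\le C_0\|(N+Z)\Delta\|_2\le C\epsilon r^{1/4}+2C_0K\epsilon\,\|Z\|_2 .
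\]
For small $\epsilon$ it follows that $\|Z\|_2\le C\epsilon r^{1/4}$. The Cauchy--Schwarz inequality then gives $\|Z\Delta N^{-1}\|_1\le C\epsilon^2r^{1/2}$.

Put $R_1=\mathcal C(N\Delta_1N^{-1})$. By \eqref{norms} and \eqref{Rint}, on $\Omega$ we have $R-I=\bigO(\epsilon r^{1/2})$, $R_1'=\bigO(\epsilon r^{1/2})$ and $R'-R_1'=\bigO(\epsilon^2r^{1/2})$. There $Y=e^{n\ell\sigma_3/2}RNe^{n(g-\ell/2)\sigma_3}$, so
\[
 [Y^{-1}Y']_{11}=ng'+[N^{-1}R^{-1}R'N]_{11}=ng'+[N^{-1}R_1'N]_{11}+\bigO(\epsilon^2r^{1/2}).
\]
By symmetry, $[N^{-1}R_1'N]_{11}(z)=\omega(z)-\omega(-z)$. Insert this into \eqref{DI} and use that $Q$ is even.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}}\label{sec:proof}

Let $F_n(t)=\log\widetilde D_n(t)+n^2E(t)$. By Lemmas \ref{lem:phase} and \ref{lem:energy}, $F_n$ is continuously differentiable on $[0,t_0]$, and
\[
 F_n'(t)=\partial_t\log\widetilde D_n(t)-n^2\int Q\,d\mu_t .
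\]
We apply Proposition \ref{prop:key} twice. The first application gives the pointwise limit of this derivative in the variable $s=n^\beta t$, and the second gives a dominating function.

\subsection{The derivative for bounded $s$}

\begin{lemma}\label{lem:A}
For every $B>0$, uniformly for $s\in[0,B]$,
\[
 \lim_{n\to\infty}n^{-\beta}F_n'(sn^{-\beta})=-2c_1\big(h(c_1s)-h_0(c_1s)\big).
\]
\end{lemma}

\begin{proof}
Take $b=A$ and $\epsilon=n^{-1/(4k+3)}$, so that $n\epsilon=n^\beta$. Since $1-m_t(A^2)=\kappa_0t$, \eqref{phi} gives $\phi=\varphi_0+t\dot\phi$, where $\dot\phi$ does not depend on $t$ and, near $A$,
\[
 \varphi_0(z)=\tfrac4{4k+3}\big(C_A(z-A)\big)^{\frac{4k+3}2}(1+\cdots),\qquad
 \dot\phi(z)=-\tfrac{2\kappa_0}{\sqrt{2A}}\,(z-A)^{\frac12}(1+\cdots).
\]
The dots stand for real power series in $z-A$ without constant term. So $f_A=\big(\frac{4k+3}4\varphi_0\big)^{2/(4k+3)}$ and $f_1=\dot\phi\,f_A^{-1/2}$ are analytic at $A$, with $f_A'(A)=C_A$ and $f_1(A)=c_1$. Choose
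\[
 j=k,\qquad f=\epsilon^{-2}f_A,\qquad\hat s=sf_1 .
\]
For a small fixed $r$, depending on $B$, conditions \eqref{local} hold and $\hat s$ stays in a neighborhood of the real interval $c_1[0,B]$ where \eqref{Ek} is uniform. On the segments $\Delta=\bigO(e^{-cn})$, by \eqref{lips} and \eqref{near} for $\varphi_0$ and because $t\to0$. Thus \eqref{hyp} holds for large $n$ with
\[
 \Delta_1=-\epsilon\,h(sf_1)\,f_A^{-1/2}\sigma_3 .
\]

Since $\sigma_2$ and $\sigma_3$ anticommute,
\[
 \big[N(z)^{-1}N(\xi)\sigma_3N(\xi)^{-1}N(z)\big]_{11}=\frac12\Big(\frac{a(\xi)^2}{a(z)^2}+\frac{a(z)^2}{a(\xi)^2}\Big).
\]
The function $a^2f_A^{-1/2}$ is analytic in $U$, while $a^{-2}f_A^{-1/2}$ has a simple pole at $A$ with residue $\sqrt{2A/C_A}$. As $\partial U$ is clockwise,
\[
 \omega(z)=\frac\epsilon2\sqrt{\frac{2A}{C_A}}\,h(c_1s)\frac{a(z)^2}{(z-A)^2}=\frac\epsilon2\sqrt{\frac{2A}{C_A}}\,h(c_1s)\frac{z+A}{X(z)^3}.
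\]
The even function $zQ/X^3$ integrates to zero over $\Omega$. So \eqref{QX3} gives
\[
 \mathcal J[\Delta_1]=\epsilon\sqrt{\frac{2A}{C_A}}\,\frac{2\kappa_0}A\,h(c_1s)=-2\epsilon c_1h(c_1s).
\]
Proposition \ref{prop:key} now reads
\[
 \partial_t\log\widetilde D_n(t)=n^2(Q_0+Q_1t)+n^\beta\big(-2c_1h(c_1s)+\bigO(\epsilon)\big).
\]
Subtract $n^2$ times \eqref{Qmu}, and note that $n^2t^{1+1/p}=n^\beta s^{1+1/p}$.
\end{proof}

\subsection{The derivative for large $s$}

\begin{lemma}\label{lem:B}
There is $s_0\ge1$ such that, for $s\ge s_0$ and $t=sn^{-\beta}\le t_0$,
\[
 \Big|F_n'(t)+\Creg'(t)+\frac k{6pt}\Big|\le\frac C{t\,s^{1/\beta}} .
\]
\end{lemma}

\begin{proof}
Take $b=b_t$, so that $\nu=\mu_t$ and $\phi=\varphi_t$. Let $r=\eta_1\delta$ and
\[
 \epsilon=s^{-1/\beta}=\big(n\delta^{2k+3/2}\big)^{-1}.
\]
By \eqref{Hbounds}, $H_t(z)\sqrt{z+b}=H_t(b)\sqrt{2b}\,(1+\bigO(\eta_1))$ on $\overline U$. Hence
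\[
 \varphi_t(z)=\tfrac13H_t(b)\sqrt{2b}\,(z-b)^{3/2}\big(1+\bigO(\eta_1)\big),
\]
and the corresponding formula holds for $\varphi_t'=\frac12H_tX$. So $f=(\frac34n\varphi_t)^{2/3}$ is analytic on $\overline U$ and $\arg f'=\bigO(\eta_1)$. Fix $\eta_1$, independent of $t$, so small that \eqref{local} holds with $j=0$ and $\hat s=0$, and that $|n\varphi_t|\ge c/\epsilon$ on $\partial U$. On the segments, \eqref{lips} and \eqref{near} give
\[
 |\Delta|\le\exp\big(-c\,\epsilon^{-1}(\sd/r)^{3/2}\big)\le C\epsilon^2r/\sd .
\]
In view of \eqref{E0}, \eqref{hyp} holds with $\Delta_1=M_1/(n\varphi_t)$ once $s_0$ is large. Since $n\epsilon\,\delta^{1/2}=1/t$, Proposition \ref{prop:key} gives
\begin{equation}\label{Jt}
 F_n'(t)=J(t)+\bigO(\epsilon/t),\qquad J(t):=\mathcal J[M_1/\varphi_t].
\end{equation}

The function $J$ does not depend on $n$, and this is enough to identify it. Fix $t\in(0,t_0)$. By \eqref{Jt}, $F_n'\to J$ uniformly on $[t,t_0]$, so $J$ is continuous. Lemma \ref{lem:trunc} and \eqref{regular}, for the fixed potentials $V_t$ and $V_{t_0}$, give
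\[
 \int_t^{t_0}J(u)\,du=\lim_{n\to\infty}\big(F_n(t_0)-F_n(t)\big)=-\Big[\Creg(u)+\frac k{6p}\log u\Big]_{u=t}^{u=t_0}.
\]
Hence $J(t)=-\Creg'(t)-\frac k{6pt}$.
\end{proof}

\subsection{Integration in $s$}

\begin{proof}[Proof of Theorem \ref{uniform}]
Lemma \ref{lem:phase} and \eqref{C0} give the assertions that precede \eqref{eq:uniform}. For $0\le s\le s_n:=t_0n^\beta$ and $t=sn^{-\beta}$, put
\[
 u_n(s)=F_n(t)+\Creg(t)+\frac k{12p}\log(1+c_1^2s^2).
\]
Since $\Creg(t)$ is analytic in $\delta$, we have $n^{-\beta}\Creg'(t)=\bigO(n^{-\beta/p}s^{1/p-1})$. So Lemma \ref{lem:A} and the definition of $\widehat h$ give
\[
 \lim_{n\to\infty}u_n'(s)=-2c_1\widehat h(c_1s)\qquad\text{for every }s>0,
\]
and $|u_n'(s)|\le Cs^{1/p-1}$ on $(0,s_0]$. On $[s_0,s_n]$, Lemma \ref{lem:B} gives
\begin{equation}\label{dom}
 u_n'(s)=\frac k{6p}\Big(\frac{c_1^2s}{1+c_1^2s^2}-\frac1s\Big)+\bigO(s^{-1-1/\beta})=\bigO(s^{-1-1/\beta}).
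\end{equation}
By dominated convergence, $u_n'\mathbf 1_{(0,s_n)}$ tends to $-2c_1\widehat h(c_1\,\cdot)$ in $L^1(0,\infty)$. Therefore, uniformly for $s\in[0,s_n]$,
\[
 u_n(s)=u_n(s_n)+2c_1\int_s^\infty\widehat h(c_1y)\,dy+o(1).
\]
Lemma \ref{lem:trunc} and \eqref{regular} for $V_{t_0}$ give
\begin{align*}
 u_n(s_n)&=n\log(2\pi)-\frac{\log n}{12}+\zeta'(-1)-\frac k{6p}\log t_0+\frac k{12p}\log\big(c_1^2t_0^2n^{2\beta}\big)+o(1)\\
 &=n\log(2\pi)-\frac{\log n}{4(4k+3)}+\zeta'(-1)+\frac k{12p}\log c_1^2+o(1).
\end{align*}
The last two displays, together with Lemma \ref{lem:trunc}, prove \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniformly for $s\in[0,B]$ we have $\Creg(t)\to\Creg$. Since $n^2t^{2+1/p}=s^{2+1/p}$, Lemma \ref{lem:energy} gives
\[
 -n^2E(t)=B_1n^2+Q_0s\,n^{2-\beta}+\tfrac12Q_1s^2n^{2-2\beta}-2c_1\int_0^sh_0(c_1y)\,dy+\bigO(\delta).
\]
Here $2-\beta=\frac{4k+4}{4k+3}$ and $2-2\beta=\frac2{4k+3}$, and the term containing $h_0$ is the first term of $B_6$. Substituting into \eqref{eq:uniform} gives the theorem.
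\end{proof}

\begin{remark}
Letting $n\to\infty$ in \eqref{dom} gives $\widehat h(c_1s)=\bigO\big(s^{-\frac{8k+5}{4k+2}}\big)$ as $s\to+\infty$. On the half-line in question, this recovers the asymptotics of the Hamiltonian obtained in \cite{DLXYZ} by a direct analysis of $\Psi_k$.
\end{remark}

\appendix

\section{A weighted bound for the Cauchy operator}

\begin{lemma}\label{lem:cauchy}
Let $\Sigma\subset\CC\setminus\{\pm b\}$ be a union of at most eight compact oriented arcs of circles or lines, meeting in finitely many points. Then every $2\times2$ matrix function $F\in L^2(\Sigma)$ satisfies
\[
 \|(\mathcal C_-F)N\|_2\le C_0\|FN\|_2 ,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For a M\"obius map $\lambda$ we have $\frac{\sqrt{\lambda'(z)}\sqrt{\lambda'(\xi)}}{\lambda(\xi)-\lambda(z)}=\frac1{\xi-z}$. So $u\mapsto(u\circ\lambda)\sqrt{\lambda'}$ is a unitary map from $L^2(\lambda(\Sigma))$ to $L^2(\Sigma)$ which intertwines the Cauchy operators. The image $\lambda(\Sigma)$ again consists of at most eight arcs of circles or lines. Its length inside any disc of radius $x$ is therefore at most $16\pi x$.

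First, $\mathcal C_-$ is bounded on unweighted $L^2(\Sigma)$ by an absolute constant. To see this we may assume that $u$ is supported on one arc and, after a M\"obius map, that this arc lies in $\R$. Then $\mathcal Cu$ belongs to the Hardy space $H^2$ of each half-plane, with norm at most $\|u\|_2$. This bounds $\mathcal C_-u$ on $\R$. On the rest of the contour we use Carleson's embedding theorem \cite[Chapter II]{Garnett}: if a measure $m$ on a half-plane gives mass at most $Kx$ to every disc of radius $x$, then $\int|\Phi|^2dm\le CK\|\Phi\|_{H^2}^2$ with $C$ absolute.

Since $N=M^{-1}a^{-\sigma_3}M$ and $M$ is unitary, it remains to bound the two scalar operators $|a|^{\pm1}\mathcal C_-|a|^{\mp1}$. The M\"obius map $\lambda=a^4$ turns $|a(z)|$ into $|z|^{1/4}$. On $\lambda(\Sigma)$, the operator $|z|^{\pm1/4}\mathcal C_-|z|^{\mp1/4}-\mathcal C_-$ has a kernel of modulus
\[
 \frac{\big|\,|z/\xi|^{\pm1/4}-1\big|}{2\pi|\xi-z|}\le\mathcal K(|z|,|\xi|),\qquad\mathcal K(x,y)=\min(x,y)^{-1/4}\max(x,y)^{-3/4}.
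\]
The function $\mathcal K(x,y)y^{-1/2}$ decreases in $y$, so the bound on lengths gives
\[
 \int_{\lambda(\Sigma)}\mathcal K(x,|\xi|)\,|\xi|^{-1/2}|d\xi|\le16\pi\int_0^\infty\mathcal K(x,y)\,y^{-1/2}dy=128\pi\,x^{-1/2}.
\]
As $\mathcal K$ is symmetric, Schur's test bounds the norm of this operator by $128\pi$.
\end{proof}

\end{document}
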